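\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Tail asymptotics for sub-Riemannian diffusions and applications to the Kolmogorov--Petrovskii test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the vertex of the domain $\{d(q,y)<\sqrt{|t|}\,\phi(|t|),\ t<0\}$ to be regular for the heat equation on an arbitrary sub-Riemannian manifold. The condition is an integral test involving only the nilpotent approximation at $q$. It implies that the paraboloid $\{d^2<C|t|\log\log(1/|t|)\}$ has a regular vertex exactly when $C\le4$. If the step at $q$ is two, the test coincides with the Kolmogorov--Petrovskii test of $\R^n$, where $n$ is the topological dimension. This follows from the exact tail asymptotics of the distance travelled by the diffusion, which we obtain on all homogeneous structures of step two, with no assumption on the cut locus or on abnormal minimizers.
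\end{abstract}

\maketitle

\section{Introduction}

For the heat equation $\partial_tu=\Delta u$ on $\R^n$ one knows exactly how fast a domain must close up for boundary values to be attained at its last point. If $\phi(t)$ increases as $t\downarrow0$, the vertex of $\{|y|<\sqrt{|t|}\,\phi(|t|),\ t<0\}$ is regular if and only if
\begin{equation}\label{eq:KP}
\int_0\phi(t)^n\,e^{-\phi(t)^2/4}\,\frac{dt}{t}=\infty .
\end{equation}
This is Petrovskii's criterion \cite{Pet}. In probabilistic terms it is Kolmogorov's test for the upper functions of Brownian motion, the definitive form of the law of the iterated logarithm (see \cite{Erd,IM}).

It is natural to ask for the corresponding criterion when $\Delta$ is a sub-Laplacian and $|y|$ is replaced by the sub-Riemannian distance from a point. Here the distance process is no longer Markov, spheres are not smooth, and the polynomial factor in the heat kernel asymptotics changes at the cut locus. There are also several candidates for the exponent in \eqref{eq:KP}. In the Heisenberg group the rank is $2$, the topological dimension is $3$, and the Hausdorff dimension, which governs the heat kernel on the diagonal, is $4$.

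The purpose of this paper is to answer this question. We prove an exact test at every point of every sub-Riemannian manifold, and we show that in step two it is \eqref{eq:KP}, with $n$ the topological dimension. The exponent comes from our main estimate, Theorem \ref{t:main}, on the probability of being at distance at least one at a small time $t$. Its proof averages over starting points and then uses the finite propagation speed of the wave equation, in the manner of Cheeger, Gromov and Taylor \cite{CGT} and Sikora \cite{Sik96}. Averaging over a sub-Riemannian ball of radius $t$ produces the Hausdorff dimension. We observe that in step two one can afford a \emph{Euclidean} ball of radius $t$, which is much larger, and that the resulting bound is sharp.

Wiener-type characterizations of regular points, by series of capacities or potentials, were obtained by Garofalo and Segala \cite{GS} on the Heisenberg group and by Tralli and Uguzzoni \cite{TU} for H\"ormander operators. The closest result to ours that we know is in \cite[Section 4]{TU}. It states that on a Carnot group the paraboloid $\{d^2<C|t|\log\log(1/|t|)\}$ has a regular vertex if $C$ is below some positive constant, and the optimal range of $C$ is left undetermined there. On Carnot groups the threshold $4$ can be read off from the functional law of the iterated logarithm \cite{Bal}, but that law does not decide the case $C=4$, nor any finer question. We also note that on H-type groups the order of magnitude in Theorem \ref{t:main} can be recovered by integrating the sharp kernel bounds of \cite{Li,Eld}. Those bounds come from an explicit formula for the kernel, whereas our argument uses no such formula and no description of the geodesics.

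\subsection{Structure of the paper}
The results on boundary regularity are stated in the next subsection. Section \ref{s:def} collects definitions and the known facts we use. In Section \ref{s:tail} we state and prove Theorem \ref{t:main}, together with a ratio estimate for the tail. The integral tests are proved in Section \ref{s:test}. In Section \ref{s:heis} we compute the constant of Theorem \ref{t:main} for the Heisenberg group.

\subsection{Description of the results on boundary regularity}
Let $M$ be a sub-Riemannian manifold of topological dimension $n$, with distance $d$ and sub-Laplacian $\Delta$. The rank need not be constant. Fix $q\in M$ and let $\xi_t$ be the diffusion generated by $\Delta$, started at $q$. We call $\phi:(0,t_0]\to(0,\infty)$ \emph{admissible} if it is continuous and nonincreasing and $\sqrt t\,\phi(t)\to0$ as $t\to0$. We set
\[
\Omega_\phi=\{(y,t)\in M\times(-t_0,0)\ :\ d(q,y)<\sqrt{|t|}\,\phi(|t|)\},
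\]
with $t_0$ so small that $\Omega_\phi$ is relatively compact in $M\times\R$.

Let $\hat d$ and $\hat\xi_t$ be the distance and the diffusion of the nilpotent approximation at $q$, and let $Q\ge n$ be its homogeneous dimension (see Section \ref{s:def}). Its \emph{tail function} is
\[
T(R)=\PP\big(\hat d(0,\hat\xi_1)\ge R\big).
\]

\begin{theorem}[The test in arbitrary step]\label{t:general}
For every admissible $\phi$ the following are equivalent:
\begin{itemize}
\item[(i)] the vertex $(q,0)$ of $\Omega_\phi$ is regular for $\partial_tu=\Delta u$;
\item[(ii)] almost surely, $d(q,\xi_t)\ge\sqrt t\,\phi(t)$ for arbitrarily small $t>0$;
\item[(iii)] $\displaystyle\int_0^{t_0}\phi(t)^2\,T(\phi(t))\,\frac{dt}t=\infty$.
\end{itemize}
If they fail, the event in \textup{(ii)} has probability zero. Moreover there are $c,C>0$ such that
\begin{equation}\label{eq:twosided}
c\,R^{n-2}e^{-R^2/4}\le T(R)\le C\,R^{Q-2}e^{-R^2/4},\qquad R\ge1.
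\end{equation}
\end{theorem}

\begin{theorem}[The test in step two]\label{t:two}
Assume that the step at $q$ is at most two. Then there is $\kappa\in(0,\infty)$ such that
\[
T(R)=(\kappa+o(1))\,R^{n-2}e^{-R^2/4}\qquad\text{as }R\to\infty .
\]
For every admissible $\phi$, conditions \textup{(i)} and \textup{(ii)} above are equivalent to \eqref{eq:KP}.
\end{theorem}

Write $\ell_2(t)=\log\log(1/t)$ and $\ell_3=\log\ell_2$. Evaluating the integrals gives the following.

\begin{corollary}
At any point of any sub-Riemannian manifold:
\begin{itemize}
\item[(i)] if $\phi^2=C\ell_2$, the vertex is regular if and only if $C\le4$;
\item[(ii)] if $\phi^2=4(\ell_2+\alpha\ell_3)$, the vertex is regular for $\alpha\le1+n/2$ and irregular for $\alpha>1+Q/2$.
\end{itemize}
In step two, the vertex in \textup{(ii)} is regular if and only if $\alpha\le 1+n/2$.
\end{corollary}

\begin{remark}
Theorem \ref{t:two} covers all contact manifolds, all Carnot groups of step two, and singular points such as those of the Grushin plane. On the free group of step two with $k$ generators the diffusion is, up to a linear time change, Brownian motion in $\R^k$ together with its L\'evy areas. So the Carnot--Carath\'eodory norm of the Brownian rough path has the same admissible upper functions as the Euclidean norm of Brownian motion in dimension $k(k+1)/2$.
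\end{remark}

\begin{remark}
The step enters the proof of Theorem \ref{t:two} only through the Lipschitz condition (L) of Section \ref{s:tail}. The theorem therefore holds in any step when the nilpotent approximation satisfies (L), for instance when it has no nonconstant abnormal minimizers. Without (L), Theorem \ref{t:general} is still an exact criterion, but we do not determine where $T$ lies between the two bounds in \eqref{eq:twosided}.
\end{remark}

\section{Basic definitions}\label{s:def}

Throughout, $c$ and $C$ denote positive constants which may change from line to line.

A \emph{sub-Riemannian structure} on a connected manifold $M$ is given by smooth vector fields $X_1,\dots,X_k$, not necessarily independent, whose iterated brackets span every tangent space. The \emph{step} at $q$ is the least $r$ such that brackets of length at most $r$ span $T_qM$. The distance $d(x,y)$ is the infimum of $\|u\|_{L^2}$ over the controls $u\in L^2([0,1],\R^k)$ that steer $\dot\gamma=\sum u_iX_i(\gamma)$ from $x$ to $y$. For a fixed starting point, $\End(u)=\gamma(1)$ is the \emph{endpoint map}, and $u$ is \emph{abnormal} if $D_u\End$ is not onto. We refer to \cite{ABB} for normal extremals and the exponential map.

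\subsection{The sub-Laplacian and the Dirichlet problem}
Given a smooth volume $\mu$, the sub-Laplacian is $\Delta=\sum_iX_i^2+X_0$, where $X_0=\sum_i(\dive_\mu X_i)X_i$. Its diffusion solves the Stratonovich equation
\[
d\xi_t=\sqrt2\sum_iX_i(\xi_t)\circ dW^i_t+X_0(\xi_t)\,dt,
\]
with $W$ a standard Brownian motion in $\R^k$. We write $\PP_y$ and $\EE_y$ when $\xi_0=y$.

For $f\in C(\partial\Omega_\phi)$, the generalized solution of the Dirichlet problem is
\[
u_f(y,t)=\EE_y f(\xi_\zeta,t-\zeta),\qquad \zeta=\inf\{s>0:(\xi_s,t-s)\notin\Omega_\phi\}.
\]
It agrees with the Perron--Wiener solution (see \cite{Doob,BH}). The vertex is \emph{regular} if $u_f(y,t)\to f(q,0)$ as $(y,t)\to(q,0)$ in $\Omega_\phi$, for every $f$. The next lemma is classical, and we recall the argument.

\begin{lemma}\label{l:reg}
Conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{t:general} are equivalent.
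\end{lemma}

\begin{proof}
For the process started at $(q,0)$ the event in (ii) is $\{\zeta=0\}$. By Blumenthal's law its probability is $0$ or $1$.

If it is $0$, take $f(y,t)=|t|$. The Markov property gives $\EE_q[u_f(\xi_s,-s);\zeta>s]=\EE_q[\zeta;\zeta>s]$, which tends to $\EE_q\zeta>0$ as $s\to0$. Hence $u_f$ does not tend to $0$ at the vertex.

If it is $1$, let $0<\eps<h<t_0$. Let $g_\eps(y)$ be the probability that the space-time process started at $(y,-\eps)$ stays in $\Omega_\phi$ down to the level $-h$. Starting from $(y,t)$ with $t>-\eps$, the probability of staying in $\Omega_\phi$ down to that level is at most $\EE_yg_\eps(\xi_{\eps+t})$. By hypoellipticity this bound is continuous at $(q,0)$, and its value there tends to $0$ with $\eps$. So, as $(y,t)\to(q,0)$, the exit occurs at a level in $[-h,0]$ with probability tending to one. Since $h$ is arbitrary and $\sqrt t\,\phi(t)\to0$, the exit point tends to $(q,0)$ in probability.
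\end{proof}

\subsection{Homogeneous structures}\label{s:hom}

\begin{definition}
A sub-Riemannian structure on $\R^n$ is \emph{homogeneous} if there are positive integers $w_1,\dots,w_n$ such that the dilations $\delta_\rho(y)=(\rho^{w_1}y_1,\dots,\rho^{w_n}y_n)$ satisfy $X_i(f\circ\delta_\rho)=\rho\,(X_if)\circ\delta_\rho$ for all smooth $f$ and all $\rho>0$. Its \emph{homogeneous dimension} is $Q=\sum_jw_j$.
\end{definition}

Carnot groups are the main examples. The fields of a homogeneous structure are polynomial, complete and divergence free for the Lebesgue measure, which we take as the volume. Thus $\Delta=\sum X_i^2$. Closed balls are compact, and the distance and the heat kernel satisfy
\[
d(\delta_\rho x,\delta_\rho y)=\rho\,d(x,y),\qquad p_{\rho^2t}(\delta_\rho x,\delta_\rho y)=\rho^{-Q}p_t(x,y).
\]
On the unit sphere $S=\{d(0,\cdot)=1\}$ there is a finite measure $\sigma$ such that $dy=\rho^{Q-1}d\rho\,d\sigma(\theta)$ for $y=\delta_\rho\theta$. We write $|x|$ for the Euclidean norm of a point and $|A|$ for the volume of a set. We use four known facts.

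\smallskip
\emph{Gaussian bounds.} The volume of the balls $B(x,\rho)$ is doubling, uniformly in $x$ and $\rho$, and there is $C_0\ge1$ such that
\begin{equation}\label{eq:gauss}
\frac{e^{-C_0d(x,y)^2/t}}{C_0|B(x,\sqrt t)|}\le p_t(x,y)\le\frac{C_0\,e^{-d(x,y)^2/(C_0t)}}{|B(x,\sqrt t)|}
\end{equation}
for all $x,y$ and $t>0$ (see \cite{JSC}, and \cite{BB} for the global statement). Put $L=4C_0^2$. Comparing the two sides of \eqref{eq:gauss} at different times, we find $a\in(0,1)$ such that for all $\tau>0$
\begin{align}
p_{\tau/2}(x,y)&\ge a\,e^{-d(x,y)^2/(a\tau)}\,p_\tau(x,y),\label{eq:short}\\
p_{L\tau}(x',y)&\ge a\,e^{a\,d(x,y)^2/\tau}\,p_\tau(x,y)\qquad\text{if }d(x,x')^2\le\tau.\label{eq:long}
\end{align}
Integrating \eqref{eq:long} in $y$, and composing it with $p_{s-\tau}$, gives respectively
\begin{gather}
\EE_x\exp\big(a\,d(x,\xi_\tau)^2/\tau\big)\le a^{-1},\label{eq:moment}\\
p_s(x,\cdot)\le a^{-1}p_{s+(L-1)\tau}(x',\cdot)\qquad\text{if }d(x,x')^2\le\tau\le s.\label{eq:shift}
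\end{gather}

\smallskip
\emph{Finite propagation speed.} The operator $\cos(s\sqrt{-\Delta})$ is a contraction of $L^2$ which enlarges supports by at most $s$ in the distance $d$ (see \cite{Mel,Sik04}). As in \cite{CGT}, write
\[
e^{t\Delta}=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-s^2/4t}\cos(s\sqrt{-\Delta})\,ds .
\]
If $A$ and $B$ are bounded Borel sets with $d(A,B)\ge D>0$, only $s\ge D$ contributes to $\langle 1_A,e^{t\Delta}1_B\rangle$. Therefore
\begin{equation}\label{eq:twoset}
\frac1{|A|}\int_A\PP_x(\xi_t\in B)\,dx\le\Big(\frac{|B|}{|A|}\Big)^{1/2}\frac{2\sqrt t}{D\sqrt\pi}\,e^{-D^2/4t}.
\end{equation}

\smallskip
\emph{The expansion at smooth points.} Let $\Sigma$ be the set of $y\neq0$ that are reached from $0$ by a unique optimal control, which is not abnormal and whose initial covector is a regular point of the exponential map. This set is invariant under dilations, and it is open and dense \cite[Chapter 11]{ABB}. By a theorem of Ben Arous \cite{BA88} (see also \cite{BBN}), there is a smooth function $c_0>0$ on $\Sigma$ such that
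\begin{equation}\label{eq:BA}
p_t(0,y)=t^{-n/2}e^{-d(0,y)^2/4t}\,(c_0(y)+O(t))\qquad\text{as }t\to0,
\end{equation}
uniformly on compact subsets of $\Sigma$.

\smallskip
\emph{Lifting to a group.} The $X_i$ generate a nilpotent Lie algebra of step at most $r=\max_jw_j$. They integrate to a smooth right action $(x,g)\mapsto x\cdot g$ on $\R^n$ of the free Carnot group $\FF$ of step $r$ with $k$ generators. Each map $g\mapsto x\cdot g$ is a submersion. If $\|g\|$ denotes the distance from the identity in $\FF$, then
\begin{equation}\label{eq:quot}
d(x,y)=\min\{\|g\|:x\cdot g=y\}.
\end{equation}
If $g_t$ is the diffusion on $\FF$ started at the identity, then $x\cdot g_t$ is the diffusion on $\R^n$ started at $x$.

\subsection{The nilpotent approximation}
Let $M$ be arbitrary, with step $r$ at $q$. Choose privileged coordinates $y_1,\dots,y_n$ centered at $q$, with weights $w_j\le r$. The terms $\hat X_i$ of weighted degree $-1$ in the Taylor expansions of the $X_i$ form a homogeneous structure on $\R^n$, the \emph{nilpotent approximation} at $q$. For a word $I=(i_1,\dots,i_m)$ of length $|I|=m$, put $X_I=X_{i_1}\cdots X_{i_m}$. We use the following properties, for which see \cite{Bel,Jean}:
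\begin{itemize}
\item[(N1)] $X_Iy_j(0)=\hat X_Iy_j(0)$ if $|I|\le w_j$, and $\hat X_Iy_j\equiv0$ if $|I|>w_j$;
\item[(N2)] $|d(q,y)-\hat d(0,y)|\le C\,\hat d(0,y)^{1+1/r}$ for $y$ near $0$;
\item[(N3)] $\hat d(y,y')\le C|y-y'|^{1/r}$ on each compact set.
\end{itemize}

\section{Tail asymptotics of the distance}\label{s:tail}

In this section the structure is homogeneous and $\xi_0=0$. By scaling,
\[
T(R)=\PP(d(0,\xi_1)\ge R)=\PP(d(0,\xi_t)\ge1),\qquad t=R^{-2}.
\]
One would like to integrate \eqref{eq:BA} over $\{d(0,\cdot)\geq1\}$. The difficulty is that the expansion is not uniform near the complement of $\Sigma$, where $p_t$ can be larger by a power of $t$. We control this region under the following assumption.
\begin{itemize}
\item[(L)] The function $d$ is Lipschitz, for the Euclidean metric, on a neighborhood of $\{0\}\times S$ in $\R^n\times\R^n$.
\end{itemize}

\begin{theorem}\label{t:main}
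Every homogeneous structure on $\R^n$ satisfies \eqref{eq:twosided}. If \textup{(L)} holds, then $\sigma(S\setminus\Sigma)=0$ and
\[
\lim_{R\to\infty}\frac{T(R)}{R^{n-2}e^{-R^2/4}}=\kappa,\qquad\text{where}\quad \kappa=2\int_{S\cap\Sigma}c_0\,d\sigma\in(0,\infty).
\]
\end{theorem}

\begin{proof}
We keep the notation $t=R^{-2}$. For a Borel set $E\subset S$ put
\[
T_E(R)=\PP\big(\xi_t\in\{\delta_\rho\theta:\rho\ge1,\ \theta\in E\}\big).
\]

\emph{Step 1: smooth directions.} Polar coordinates and the substitution $s=t/\rho^2$ give
\[
T_E(R)=\int_E\int_1^\infty p_{t/\rho^2}(0,\theta)\,\frac{d\rho}\rho\,d\sigma(\theta)=\frac12\int_E\int_0^tp_s(0,\theta)\,\frac{ds}s\,d\sigma(\theta).
\]
We have $\int_0^ts^{-1-n/2}e^{-1/4s}ds\sim4t^{1-n/2}e^{-1/4t}$. So, if the closure of $E$ lies in $\Sigma$, \eqref{eq:BA} yields
\begin{equation}\label{eq:smooth}
T_E(R)=\Big(2\int_Ec_0\,d\sigma+o(1)\Big)R^{n-2}e^{-R^2/4}.
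\end{equation}
Since $\Sigma$ is open, nonempty and dilation invariant, such an $E$ can be chosen with $\sigma(E)>0$. This proves the lower bound in \eqref{eq:twosided}.

\emph{Step 2: reduction to a thin shell.} Let $B_t(E)=\{\delta_\rho\theta:1\le\rho<1+t,\ \theta\in E\}$. Suppose that for some $m\ge1$ and $\beta>0$
\begin{equation}\label{eq:shell}
\PP(\xi_t\in B_t(E))\le\beta\,t^{1-m/2}e^{-1/4t}\qquad\text{for all small }t.
\end{equation}
The left side equals $T_E(R)-T_E(R+1/R)$. Set $R_0=R$ and $R_{j+1}=R_j+1/R_j$, so that $R^2+2j\le R_j^2\le R^2+3j$. Summing over $j$ we get, for large $R$,
\[
T_E(R)\le\beta\,R^{m-2}e^{-R^2/4}\sum_{j\ge0}(1+3j)^{m/2}e^{-j/2}=C_m\,\beta\,R^{m-2}e^{-R^2/4}.
\]

\emph{Step 3: the general upper bound.} Let $A=B(0,t)$, $B=B_t(S)$ and $t'=t+(L-1)t^2$. By \eqref{eq:shift} with $\tau=t^2$,
\[
\PP(\xi_t\in B)\le a^{-1}\PP_x(\xi_{t'}\in B)\qquad\text{for all }x\in A.
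\]
We average over $A$ and apply \eqref{eq:twoset}. Here $|A|=ct^Q$, $|B|\le Ct$ and $d(A,B)\ge1-t$, while $(1-t)^2/t'\ge1/t-C$. This gives \eqref{eq:shell} with $m=Q$ and $E=S$, hence the upper bound in \eqref{eq:twosided}.

\emph{Step 4: a larger set of starting points.} Assume (L) from now on. We claim that for every closed $E\subset S$
\begin{equation}\label{eq:UI}
\limsup_{R\to\infty}\frac{T_E(R)}{R^{n-2}e^{-R^2/4}}\le C\,\sigma(E)^{1/2},
\end{equation}
with $C$ independent of $E$.

By \eqref{eq:moment}, applied on $\FF$, there is a closed ball $K\subset\FF$ with $\PP(g_t\notin K)\le Ce^{-1/t}$ for all $t$. Since the action is smooth, there is $C_1$ such that
\[
|x\cdot g-0\cdot g|\le C_1|x|\qquad\text{for }g\in K,\ |x|\le1 .
\]
Now let $A=\{|x|\le t\}$, and let $B$ be the closed Euclidean $C_1t$-neighborhood of $B_t(E)$. If $g_t\in K$ and $0\cdot g_t\in B_t(E)$, then $x\cdot g_t\in B$ for every $x\in A$. Hence
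\begin{equation}\label{eq:couple}
\PP(\xi_t\in B_t(E))\le\PP_x(\xi_t\in B)+Ce^{-1/t}\qquad\text{for all }x\in A.
\end{equation}
Every $y\in B$ is within Euclidean distance $Ct$ of a point of $E$. For small $t$, (L) therefore gives
\[
|d(x,y)-1|\le Ct\qquad\text{for }x\in A,\ y\in B.
\]
This has two consequences. First, $d(A,B)\ge1-Ct$. Second, taking $x=0$, each $y\in B$ can be written as $\delta_\rho\theta$ with $|\rho-1|\le Ct$ and $\theta\in E_t$, where $E_t$ is the Euclidean $Ct$-neighborhood of $E$ in $S$. Thus $|B|\le Ct\,\sigma(E_t)$. This time $|A|=ct^n$. Averaging \eqref{eq:couple} over $A$ and using \eqref{eq:twoset}, we obtain
\[
\PP(\xi_t\in B_t(E))\le C\,\sigma(E_t)^{1/2}\,t^{1-n/2}e^{-1/4t}+Ce^{-1/t}.
\]
Since $E$ is closed, $\sigma(E_t)\to\sigma(E)$. So \eqref{eq:shell} holds with $m=n$ and any $\beta>C\sigma(E)^{1/2}$, and Step 2 gives \eqref{eq:UI}.

\emph{Step 5: almost every direction is smooth.} This argument is standard. By (L) and homogeneity, the function $\psi=\frac12d(0,\cdot)^2$ is locally Lipschitz outside $0$. By the theorems of Rademacher and Sard, almost every $y$ is a point of differentiability of $\psi$ and a regular value of the exponential map. Let $u$ be an optimal control reaching such a $y$. The function $v\mapsto\frac12\|v\|_{L^2}^2-\psi(\End(v))$ is nonnegative and vanishes at $u$, so $u=(D_u\End)^*d_y\psi$. This says that $u$ is the control of the normal extremal with final covector $d_y\psi$. In particular $u$ is unique. The differential of the exponential map at its initial covector is onto and factors through $D_u\End$, so $u$ is not abnormal. Thus $y\in\Sigma$. By dilation invariance, $\sigma(S\setminus\Sigma)=0$.

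\emph{Step 6: conclusion.} Let $E$ be the set of points of $S$ within Euclidean distance $\eps$ of the compact set $S\setminus\Sigma$ (so $E=\emptyset$ if $S\subset\Sigma$). Apply \eqref{eq:smooth} to $S\setminus E$ and \eqref{eq:UI} to $E$. All limit points of $T(R)/(R^{n-2}e^{-R^2/4})$ then lie between the finite numbers
\[
2\int_{S\setminus E}c_0\,d\sigma\qquad\text{and}\qquad2\int_{S\setminus E}c_0\,d\sigma+C\sigma(E)^{1/2}.
\]
As $\eps\to0$ we have $\sigma(E)\to0$, and the first number increases to $\kappa$. Hence $\kappa$ is finite and is the limit.
\end{proof}

For the integral test in arbitrary step we also need to know that $T$ varies on the scale $1/R$. This does not follow from \eqref{eq:twosided}, because of the polynomial gap. As in Molchanov's method \cite{Mol}, we cut the path into pieces by the semigroup property. We then change the duration of one piece and average over its position, a device familiar from Kesten's ratio limit theorem \cite{Kes}. It is convenient to put
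\[
U(u)=T(\sqrt u).
\]

\begin{proposition}\label{p:ratio}
For every homogeneous structure there are $c,C>0$ such that
\[
C^{-1}e^{-Ch}\le\frac{U(u+h)}{U(u)}\le Ce^{-ch}\qquad\text{for }u\ge1,\ h\ge0.
\]
\end{proposition}

\begin{proof}
Let $t=1/u$ and $\mathcal E=\{d(0,\xi_t)\ge1\}$, so that $\PP(\mathcal E)=U(u)$. Given an integer $N\ge1$, put
\[
\tau=\frac tN,\qquad \mathcal H=\frac1N\sum_{i=1}^N\frac{d(\xi_{(i-1)\tau},\xi_{i\tau})^2}{\tau}.
\]
For every $i$ and every $\tau'>0$, the semigroup property gives
\[
U\Big(\frac1{t-\tau+\tau'}\Big)=\EE\Big[\frac{p_{\tau'}}{p_\tau}(\xi_{(i-1)\tau},\xi_{i\tau});\ \mathcal E\Big].
\]
Take $\tau'=\tau/2$ or $\tau'=L\tau$ and average over $i$. By \eqref{eq:short}, \eqref{eq:long} and the convexity of the exponential,
\begin{equation}\label{eq:two}
U\Big(\frac{u}{1-\frac1{2N}}\Big)\ge a\,\EE\big[e^{-\mathcal H/a};\mathcal E\big],\qquad
U\Big(\frac u{1+\frac{L-1}N}\Big)\ge a\,\EE\big[e^{a\mathcal H};\mathcal E\big].
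\end{equation}

First let $N=\lceil u\rceil$. By \eqref{eq:gauss}, $\PP(\mathcal E)\ge e^{-CN}$. By \eqref{eq:moment} and the Markov property, $\PP(\mathcal H>\Lambda)\le(a^{-1}e^{-a\Lambda})^N$. For a large $\Lambda$, independent of $u$, this is at most $\PP(\mathcal E)/2$. Since $U$ is nonincreasing and $u/(2N)\ge1/4$, the first inequality in \eqref{eq:two} gives
\[
U(u+\tfrac14)\ge\tfrac12a\,e^{-\Lambda/a}\,U(u).
\]

Next fix $\eps\in(0,1)$ with $ae^{a/(2\eps)}\ge2$ and put $H=L/\eps$. For $u>H$ let $N=\lceil\eps u\rceil\le2\eps u$. On $\mathcal E$ the $N$ distances add up to at least one, so the Cauchy--Schwarz inequality gives $\mathcal H\ge1/(N^2\tau)=u/N\ge1/(2\eps)$. The argument of $U$ in the second inequality of \eqref{eq:two} is at least $u-H$. Hence
\begin{equation}\label{eq:half}
U(u-H)\ge2\,U(u)\qquad\text{for }u>H.
\end{equation}
Iterating the last two displays proves the proposition.
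\end{proof}

\section{The Kolmogorov--Petrovskii test}\label{s:test}

\subsection{The homogeneous case}
We continue with a homogeneous structure and pass to logarithmic time. Put
\[
Y_t=d(0,\xi_t),\qquad Z_s=e^s\,Y_{e^{-s}}^2 .
\]
By scaling, $\PP(Z_s\ge u)=U(u)$ for every $s$. The next proof follows the classical Borel--Cantelli scheme of Erd\H os \cite{Erd}, with Proposition \ref{p:ratio} in place of the explicit Gaussian tail.

\begin{proposition}\label{p:test}
Let $f:[s_0,\infty)\to(0,\infty)$ be continuous and nondecreasing. The probability that $Z_s\ge f(s)$ for arbitrarily large $s$ is $0$ if $\int^\infty f\,U(f)\,ds<\infty$, and is $1$ otherwise.
\end{proposition}

\begin{proof}
By Blumenthal's law the probability is $0$ or $1$. If $f$ is bounded, the integral diverges and the probability is at least $U(\sup f)>0$. So we may assume that $f\to\infty$ and, after increasing $s_0$, that $f$ exceeds any prescribed constant.

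Define $s_{j+1}=s_j+1/f(s_j)$, so that $s_j\to\infty$. Put $f_j=f(s_j)$ and $t_j=e^{-s_j}$. By Proposition \ref{p:ratio}, $u'U(u')\le Cu\,U(u)$ for $u'\ge u\ge1$. Hence
\[
U(f_{j+1})\le\int_{s_j}^{s_{j+1}}f\,U(f)\,ds\le C\,U(f_j),
\]
and the integral converges if and only if $\sum_jU(f_j)$ does.

\emph{The convergent case.} If $Z_s\ge f(s)$ for some $s\in[s_j,s_{j+1}]$, then $Y_t^2\ge t_{j+1}f_j$ for some $t\in[t_{j+1},t_j]$. Call the latter event $G_j$, and stop the process at the first such $t$. The time remaining until $t_j$ is at most $t_j/f_j$. By \eqref{eq:moment} there is a constant $\Lambda$ such that, with conditional probability at least $1/2$,
\[
Y_{t_j}\ge\sqrt{t_{j+1}f_j}-\Lambda\sqrt{t_j/f_j}\ge\sqrt{t_jf_j}\,\Big(1-\frac{\Lambda+1}{f_j}\Big).
\]
Therefore $\PP(G_j)\le2U(f_j-2\Lambda-2)\le CU(f_j)$, and the Borel--Cantelli lemma applies.

\emph{The divergent case.} With $H$ as in \eqref{eq:half}, let $A_j=\{f_j\le Z_{s_j}<f_j+H\}$. Then $U(f_j)/2\le\PP(A_j)\le U(f_j)$, so $\sum\PP(A_j)=\infty$. We show that for $i<j$
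\begin{equation}\label{eq:corr}
\PP(A_i\cap A_j)\le C\,\PP(A_i)\big(\PP(A_j)+e^{-c\sqrt{j-i}}\big).
\end{equation}
This implies that $\sum_{i,j\le N}\PP(A_i\cap A_j)\le C(\sum_{j\le N}\PP(A_j))^2$ for large $N$. By the Kochen--Stone lemma \cite{KS}, infinitely many $A_j$ then occur with positive probability, which completes the proof.

Put $h=s_j-s_i$ and $D=f_j-f_i\ge0$. Note that $t_j=e^{-h}t_i$ and $j-i\le hf_j$. On $A_j$ we have
\begin{equation}\label{eq:pos}
Y_{t_j}^2\le t_i\,e^{-h}(f_j+H).
\end{equation}

Suppose first that $e^h\ge f_i(f_j+H)$, and let $\tau=t_i/f_i$. Then $Y_{t_j}^2\le\tau\le t_i-t_j$ on $A_j$. We use the Markov property at time $t_j$, and move the starting point to $0$ by \eqref{eq:shift}. This gives
\[
\PP(A_i\mid A_j)\le a^{-1}U\Big(\frac{t_if_i}{t_i-t_j+(L-1)\tau}\Big)\le a^{-1}U(f_i-L)\le C\,\PP(A_i),
\]
so \eqref{eq:corr} holds in this case.

Suppose now that $e^h<f_i(f_j+H)$. We claim that
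\begin{equation}\label{eq:near}
\PP(A_i\cap A_j)\le C\,\PP(A_i)\exp\big(-c\,[D+f_i\min(h,1)]\big).
\end{equation}
By Proposition \ref{p:ratio}, $\PP(A_j)\le Ce^{-cD}\PP(A_i)$. If $f_j+H\ge f_ie^{h/2}$, then $D\ge f_ih/2-H$, and \eqref{eq:near} follows at once. Otherwise \eqref{eq:pos} gives $Y_{t_j}\le e^{-h/4}\sqrt{t_if_i}$ on $A_j$. For $A_i$ to occur, the process must then travel a distance at least $(1-e^{-h/4})\sqrt{t_if_i}$ in time $(1-e^{-h})t_i$. By \eqref{eq:moment}, $\PP(A_i\mid A_j)\le Ce^{-cf_i\min(h,1)}$, and \eqref{eq:near} follows again.

It remains to bound the bracket in \eqref{eq:near} from below. If $h\le1$, it is at least $hf_j\ge j-i$. If $h>1$, it equals $f_j$, while $h<\log(f_i(f_j+H))\le Cf_j$ gives $j-i\le Cf_j^2$. In both cases the bracket is at least $c\sqrt{j-i}$, which proves \eqref{eq:corr}.
\end{proof}

\subsection{Proof of Theorem \ref{t:general}}
The bounds \eqref{eq:twosided} are part of Theorem \ref{t:main}. By Lemma \ref{l:reg} it remains to show that the event in (ii) has probability one if (iii) holds, and zero if it fails.

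This event depends only on the germ of the path at $t=0$. We may therefore work in privileged coordinates and cut off the fields outside a small neighborhood of $q$. Since $X_0$ is a combination of the $X_i$ with locally bounded coefficients, Girsanov's theorem allows us to assume $X_0=0$. Let $\xi$ and $\hat\xi$ be driven by the same Brownian motion $W$. We claim that almost surely
\begin{equation}\label{eq:transfer}
d(q,\xi_t)^2-\hat d(0,\hat\xi_t)^2=o(t)\qquad\text{as }t\to0.
\end{equation}

Let $W^I_t$ denote the iterated Stratonovich integrals of $W$. The stochastic Taylor formula \cite{BA89} gives
\[
y_j(\xi_t)=\sum_{1\le|I|\le w_j}2^{|I|/2}\,X_Iy_j(0)\,W^I_t+\mathcal R^j_t,\qquad \EE\sup_{s\le t}|\mathcal R^j_s|^2\le Ct^{w_j+1}\quad(t\le1).
\]
By (N1) the sum is exactly $y_j(\hat\xi_t)$. By scaling, $\EE\sup_{s\le t}|y_j(\hat\xi_s)|^2=Ct^{w_j}$. Fix $\gamma<1/2$ with $\gamma(2+1/r)>1$, and put $\rho=t^\gamma$. Chebyshev's inequality and the Borel--Cantelli lemma along dyadic times show that almost surely, for all small $t$,
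\[
|y_j(\hat\xi_t)|\le\rho^{w_j},\qquad|y_j(\xi_t)-y_j(\hat\xi_t)|\le\rho^{w_j+1},\qquad j=1,\dots,n.
\]
The points $\delta_{1/\rho}\xi_t$ and $\delta_{1/\rho}\hat\xi_t$ thus lie in a fixed compact set, at Euclidean distance at most $C\rho$. By (N3), $\hat d(\xi_t,\hat\xi_t)\le C\rho^{1+1/r}$. Together with (N2), this shows that $d(q,\xi_t)$ and $\hat d(0,\hat\xi_t)$ are $O(\rho)$ and differ by $O(\rho^{1+1/r})$. Their squares differ by $O(\rho^{2+1/r})=o(t)$, which is \eqref{eq:transfer}.

Now let $f(s)=\phi(e^{-s})^2$. The integral in (iii) is $\int^\infty f\,U(f)\,ds$. If it diverges, so does the integral for $f+1$, by Proposition \ref{p:ratio} (trivially if $f$ is bounded). Proposition \ref{p:test} then gives, almost surely, $\hat d(0,\hat\xi_t)^2\ge t(\phi(t)^2+1)$ for arbitrarily small $t$. By \eqref{eq:transfer}, (ii) holds.

If the integral converges, then $f\to\infty$ and the integral for $f-1$ converges as well. Almost surely $\hat d(0,\hat\xi_t)^2<t(\phi(t)^2-1)$ for all small $t$. By \eqref{eq:transfer}, the event in (ii) has probability zero. \qed

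\subsection{Proof of Theorem \ref{t:two}}
It suffices to verify (L) for the nilpotent approximation. Indeed, Theorem \ref{t:main} then gives the asymptotics of $T$. In particular $R^2T(R)$ is comparable to $R^ne^{-R^2/4}$ for $R\ge\phi(t_0)$, and condition (iii) of Theorem \ref{t:general} becomes \eqref{eq:KP}.

Lipschitz continuity of the distance off the diagonal in step two is known (see \cite{AL} and \cite[Chapter 12]{ABB}). We include a short proof for homogeneous structures, which allows the rank to vary.

Take for $\FF$ the free group $\R^k\oplus\Lambda^2\R^k$ of step two. A control $u$, with primitive $\bar u(s)=\int_0^su$, has endpoint $(\bar u(1),\mathcal A(u))$, where $\mathcal A(u)=\frac12\int_0^1\bar u\wedge u$. If $v$ has mean zero, an integration by parts gives
\[
\mathcal A(u+v)=\mathcal A(u)+\int_0^1\bar v\wedge u+\mathcal A(v).
\]
Let $u$ be an optimal control for a point $(x,z)\in\FF$, fix $j\ne l$, and consider the controls
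\[
v=(\operatorname{Re}P)\,e_j+(\operatorname{Im}P)\,e_l,\qquad P(s)=\sum_{m=1}^{k^2}b_me^{2\pi ims},\quad b_m\in\mathbb C.
\]
They have mean zero, and
\[
\|v\|_{L^2}^2=\sum_m|b_m|^2,\qquad\mathcal A(v)=\Big(\sum_m\frac{|b_m|^2}{4\pi m}\Big)e_j\wedge e_l .
\]
They form a real vector space of dimension $2k^2$. So some nonzero $v$ satisfies the $1+k(k-1)/2$ linear conditions $\langle u,v\rangle_{L^2}=0$ and $\int\bar v\wedge u=0$. Given $\lambda>0$, rescale $v$ so that $\mathcal A(v)=\lambda\,e_j\wedge e_l$. The control $u+v$ then shows that
\[
\|(x,z+\lambda\,e_j\wedge e_l)\|^2\le\|(x,z)\|^2+4\pi k^2\lambda .
\]
Exchanging $j$ and $l$ covers the opposite sign. Hence $\|\cdot\|^2$ is Lipschitz in $z$. By the triangle inequality we also have $\|(x+x',z+\frac12x\wedge x')\|\le\|(x,z)\|+|x'|$. It follows that $\|\cdot\|^2$ is locally Lipschitz on $\FF$.

Finally, let $y_0,y_1$ range in a compact subset of $\R^n$, and let $g$ realize the minimum in \eqref{eq:quot} for this pair. Then $g$ stays in a compact subset of $\FF$. The orbit maps are submersions. So for $(y_0',y_1')$ near $(y_0,y_1)$ the implicit function theorem provides $g'$ with $y_0'\cdot g'=y_1'$ and $|g'-g|\le C(|y_0'-y_0|+|y_1'-y_1|)$, with uniform constants. By \eqref{eq:quot}, $\hat d^{\,2}$ is locally Lipschitz on $\R^n\times\R^n$, and (L) follows. \qed

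\section{The constant in the Heisenberg group}\label{s:heis}

We illustrate Theorem \ref{t:main} on $\R^3$ with $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$, where $n=3$ and $Q=4$. In cylindrical coordinates $(\varrho,\alpha,z)$, the heat kernel from the origin is (see \cite{Gav,BGG})
\[
p_t=\frac1{8\pi^2t^2}\int_{\R}\frac\lambda{\sinh\lambda}\exp\Big(\frac{i\lambda z}t-\frac{\varrho^2\lambda\coth\lambda}{4t}\Big)d\lambda .
\]
The set $S\cap\Sigma$ is the unit sphere without its two poles. It is parametrized by $\alpha$ and $\omega\in(-\pi,\pi)$, with
\[
\varrho=\frac{\sin\omega}\omega,\qquad z=\frac{\omega-\sin\omega\cos\omega}{4\omega^2}.
\]
Put $J(\omega)=\omega^{-4}\sin\omega\,(\sin\omega-\omega\cos\omega)$. A change of variables and the saddle point expansion at $\lambda=i\omega$ give, respectively,
\[
d\sigma=\tfrac12J(\omega)\,d\omega\,d\alpha,\qquad c_0=\frac1{4\pi^{3/2}\sqrt{J(\omega)}}.
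\]
Theorem \ref{t:main} therefore reads
\[
T(R)\sim\Big(\int_0^\pi\sqrt{J(\omega)}\,d\omega\Big)\,\frac{R}{\sqrt\pi}\,e^{-R^2/4}.
\]
In Euclidean $\R^3$ the same formula holds without the factor in parentheses.

\begin{remark}
The coefficient $c_0$ blows up at the poles. There $p_t\sim\frac14t^{-2}e^{-1/4t}$, which exceeds the order in \eqref{eq:BA} by a factor $t^{-1/2}$. Any pointwise bound on $p_t$ in terms of $t$ and the distance alone must allow for this factor, and so gives at best the exponent $4$ in \eqref{eq:KP}. The true exponent is $3$, and the critical coefficient of $\ell_3$ in $\phi^2/4$ is $5/2$, as in $\R^3$.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, and U. Boscain. \emph{A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2020.

\bibitem{AL} A. Agrachev and P. Lee. Optimal transportation under nonholonomic constraints. \emph{Trans. Amer. Math. Soc.} 361, 2009.

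\bibitem{Bal} P. Baldi. Large deviations and functional iterated logarithm law for diffusion processes. \emph{Probab. Theory Related Fields} 71, 1986.

\bibitem{BBN} D. Barilari, U. Boscain, and R. W. Neel. Small-time heat kernel asymptotics at the sub-Riemannian cut locus. \emph{J. Differential Geom.} 92, 2012.

\bibitem{BGG} R. Beals, B. Gaveau, and P. C. Greiner. Hamilton--Jacobi theory and the heat kernel on Heisenberg groups. \emph{J. Math. Pures Appl.} 79, 2000.

\bibitem{Bel} A. Bella\"iche. The tangent space in sub-Riemannian geometry. In \emph{Sub-Riemannian geometry}, Progr. Math. 144. Birkh\"auser, 1996.

\bibitem{BA88} G. Ben Arous. D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique hors du cut-locus. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21, 1988.

\bibitem{BA89} G. Ben Arous. Flots et s\'eries de Taylor stochastiques. \emph{Probab. Theory Related Fields} 81, 1989.

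\bibitem{BB} S. Biagi and M. Bramanti. Global Gaussian estimates for the heat kernel of homogeneous sums of squares. \emph{Potential Anal.} 59, 2023.

\bibitem{BH} J. Bliedtner and W. Hansen. \emph{Potential theory. An analytic and probabilistic approach to balayage}. Springer, 1986.

\bibitem{CGT} J. Cheeger, M. Gromov, and M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17, 1982.

\bibitem{Doob} J. L. Doob. A probability approach to the heat equation. \emph{Trans. Amer. Math. Soc.} 80, 1955.

\bibitem{Eld} N. Eldredge. Precise estimates for the subelliptic heat kernel on H-type groups. \emph{J. Math. Pures Appl.} 92, 2009.

\bibitem{Erd} P. Erd\H os. On the law of the iterated logarithm. \emph{Ann. of Math.} 43, 1942.

\bibitem{GS} N. Garofalo and F. Segala. Estimates of the fundamental solution and Wiener's criterion for the heat equation on the Heisenberg group. \emph{Indiana Univ. Math. J.} 39, 1990.

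\bibitem{Gav} B. Gaveau. Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents. \emph{Acta Math.} 139, 1977.

\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion processes and their sample paths}. Springer, 1965.

\bibitem{Jean} F. Jean. \emph{Control of nonholonomic systems: from sub-Riemannian geometry to motion planning}. Springer, 2014.

\bibitem{JSC} D. Jerison and A. S\'anchez-Calle. Estimates for the heat kernel for a sum of squares of vector fields. \emph{Indiana Univ. Math. J.} 35, 1986.

\bibitem{Kes} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.

\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8, 1964.

\bibitem{Li} H.-Q. Li. Estimations asymptotiques du noyau de la chaleur sur les groupes de Heisenberg. \emph{C. R. Math. Acad. Sci. Paris} 344, 2007.

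\bibitem{Mel} R. Melrose. Propagation for the wave group of a positive subelliptic second-order differential operator. In \emph{Hyperbolic equations and related topics}. Academic Press, 1986.

\bibitem{Mol} S. A. Molchanov. Diffusion processes and Riemannian geometry. \emph{Russian Math. Surveys} 30, 1975.

\bibitem{Pet} I. G. Petrovskii. Zur ersten Randwertaufgabe der W\"armeleitungsgleichung. \emph{Compositio Math.} 1, 1935.

\bibitem{Sik96} A. Sikora. Sharp pointwise estimates on heat kernels. \emph{Quart. J. Math. Oxford} 47, 1996.

\bibitem{Sik04} A. Sikora. Riesz transform, Gaussian bounds and the method of wave equation. \emph{Math. Z.} 247, 2004.

\bibitem{TU} G. Tralli and F. Uguzzoni. A Wiener test \`a la Landis for evolutive H\"ormander operators. \emph{J. Funct. Anal.} 278, 2020. arXiv:1903.04438.

\end{thebibliography}
}

\end{document}
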